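# Polynomials are not complemented in the tempered distributions: a proof by orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumayer and Unser proved that the polynomials have no topological complement in $\mathcal S'(\mathbb R^d)$, and deduced that the Lizorkin space has none in $\mathcal S(\mathbb R^d)$. We prove their theorem in a few lines by summing one orthogonal series. The proof uses no Fourier transform, no Borel theorem, no cut-off estimate, and neither Baire's theorem nor the open mapping, closed graph or uniform boundedness theorem.

## 1. The theorem and its known proofs

Fix $d\ge1$. Let $\mathcal S$ be the complex Schwartz space on $\mathbb R^d$, let $\mathcal S'$ be its dual, and let $\mathcal P\subset\mathcal S'$ be the space of polynomials. The pairing is bilinear, so $\langle u,\varphi\rangle=\int u\varphi$ for functions. The Lizorkin space is
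$$\mathcal S_{\rm Liz}=\{\varphi\in\mathcal S:\ \langle p,\varphi\rangle=0\text{ for all }p\in\mathcal P\}.$$
A subspace has a topological complement exactly when it is the range of a continuous linear projection. The following statements are Theorem 1 and Corollary 1 of Neumayer and Unser [NU].

**Theorem.** *Give $\mathcal S'$ the weak\* topology or the strong topology. There is no continuous linear projection of $\mathcal S'$ onto $\mathcal P$.*

**Corollary.** *There is no continuous linear projection of $\mathcal S$ onto $\mathcal S_{\rm Liz}$.*

In particular, representatives of distributions modulo polynomials cannot be chosen continuously and linearly. If $\sigma$ were a continuous linear right inverse of the quotient map $q:\mathcal S'\to\mathcal S'/\mathcal P$, then $I-\sigma q$ would be a continuous projection onto $\mathcal P$.

### Known proofs

The first proof below is the one in [NU]. The other three adapt classical arguments. I have not seen them written out for this theorem, but I count them as known.

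1. **Exponentials and Borel's theorem** ([NU], where the proof is credited to J. Krieger). The exponentials $e^{i\xi\cdot x}$, $|\xi|\le1$, have a closed span containing $\mathcal P$. Their projections have bounded degree. This is shown using compactness, the Fourier transform, and Borel's theorem on smooth functions with prescribed derivatives.

2. **Continuous norms.** By the Fourier transform, Borel's theorem and the open mapping theorem, $\mathcal S/\mathcal S_{\rm Liz}\cong\mathbb C^{\mathbb N}$. This space has no continuous norm, so it does not embed in $\mathcal S$. This gives the Corollary, and the Theorem follows by duality. For this type of argument see Hamilton [Ha], recalled in [Mü].

3. **Shrinking cut-offs.** The Borel map has no continuous linear right inverse, a fact usually credited to Mityagin [Mi]. The usual direct proof estimates the derivatives of $\xi_1^{N+1}\chi(\xi/\varepsilon)$ as $\varepsilon\to0$, where $\chi$ is a cut-off function. After a Fourier transform, this argument gives the Corollary. To reach the Theorem one must also show that the transposed projection is continuous on $\mathcal S$, for example by the closed graph theorem.

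4. **Category.** Given a projection $\Pi$, the sets $\{u\in L^2:\deg\Pi u\le m\}$ are closed subspaces covering $L^2$. By Baire's theorem one of them is all of $L^2$, and density of $L^2$ in $\mathcal S'$ gives a contradiction. This is the mechanism behind the theory of quasi-Baire spaces [NS].

### What is new

The contribution is the proof in Section 2. Each proof above establishes a uniform bound, either on degrees or on the order of a seminorm, and that is where its tools are spent.

No uniform bound is needed. A projection produces nonzero test functions $\psi_n$ such that each distribution annihilates all but finitely many of them. Applying this property to the conjugates of the $\psi_n$ themselves gives an exactly orthogonal subsequence. A single series then contradicts the property.

The series is the textbook device showing that an infinite orthonormal system is never a Hamel basis of a Hilbert space. It is a degenerate case of the classical gliding hump. The statement of the Lemma below is well known, being a consequence of Baire's theorem, but we prove it directly.

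## 2. The proof

We use the standard description of the dual of $\mathcal S'$:

> **(D)** Every continuous linear functional on $\mathcal S'$ has the form $u\mapsto\langle u,\psi\rangle$ with $\psi\in\mathcal S$.

For the weak\* topology this is linear algebra. A continuous functional is dominated by finitely many evaluations $u\mapsto\langle u,\varphi_j\rangle$. It therefore vanishes on their common kernel, and so is a linear combination of them. For the strong topology, (D) is the reflexivity of $\mathcal S$. Remark 1 shows how to avoid even this.

**Lemma.** *If $\psi_0,\psi_1,\dots\in L^2$ are nonzero, then some $u\in L^2$ satisfies $\langle u,\psi_n\rangle\ne0$ for infinitely many $n$.*

*Proof.* Suppose not. Taking $u=\overline{\psi_m}$ shows that each $\psi_m$ is orthogonal to all but finitely many $\psi_n$. So we can choose $n_1<n_2<\cdots$ successively, with each $\psi_{n_k}$ orthogonal to those chosen before. Then
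$$u=\sum_{k\ge1}2^{-k}\,\frac{\overline{\psi_{n_k}}}{\|\psi_{n_k}\|_2}\in L^2$$
satisfies $\langle u,\psi_{n_k}\rangle=2^{-k}\|\psi_{n_k}\|_2\neq0$ for every $k$, a contradiction. ∎

Fix $g\in\mathcal S$ with $\int g=1$.

*Proof of the Theorem.* Let $\Pi$ be a continuous projection onto $\mathcal P$. By (D), for each $n\ge0$ there is $\psi_n\in\mathcal S$ with
$$\langle u,\psi_n\rangle=\langle\partial_1^n\Pi u,\,g\rangle\qquad(u\in\mathcal S').\tag{1}$$
For $u=x_1^n$ the right side is $n!$, so $\psi_n\ne0$. For any fixed $u$ the right side vanishes for all large $n$, because $\Pi u$ is a polynomial. This contradicts the Lemma. ∎

For the Corollary we use the same textbook fact as [NU]: a tempered distribution that vanishes on $\mathcal S_{\rm Liz}$ is a polynomial. Indeed, $\hat\theta\in\mathcal S_{\rm Liz}$ for every $\theta\in C_c^\infty(\mathbb R^d\setminus\{0\})$. The Fourier transform of such a distribution is therefore supported in $\{0\}$, and hence is a finite linear combination of derivatives of $\delta$ [Hö, Theorem 2.3.4]. This fact played no part in the proof of the Theorem.

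*Proof of the Corollary.* Let $R$ be a continuous projection of $\mathcal S$ onto $\mathcal S_{\rm Liz}$, and put $\Pi u=u-u\circ R$. Then $\Pi$ is weak\* continuous and fixes every polynomial. Each $\Pi u$ vanishes on $\mathcal S_{\rm Liz}$, so it is a polynomial. This contradicts the Theorem. ∎

## 3. Remarks and comparison

**Remark 1 (reflexivity is not needed).** The proof also excludes every linear projection $\Pi$ onto $\mathcal P$ that merely sends strongly convergent sequences to weak\* convergent sequences, preserving limits. Continuity in either topology implies this hypothesis.

Let $\ell_n(u)$ be the right side of (1). By the Cauchy–Schwarz inequality, convergence in $L^2$ implies strong convergence in $\mathcal S'$. So $\ell_n$ is continuous on the Hilbert space $L^2$, where it is represented by some $\psi_n\in L^2$.

The $L^2$ functions $u_j=x_1^n\mathbf 1_{\{|x|\le j\}}$ converge strongly to $x_1^n$, because the members of a bounded subset of $\mathcal S$ obey a common bound $C(1+|x|)^{-n-d-1}$. Hence $\ell_n(u_j)\to n!$, so $\psi_n\ne0$. The Lemma gives the same contradiction as before.

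**Remark 2 (all maps into $\mathcal P$).** For either topology, every continuous linear map $A:\mathcal S'\to\mathcal P$ has finite rank.

For each multi-index $k$, use (D) to define $\psi_k$ by $\langle u,\psi_k\rangle=\langle\partial^kAu,g\rangle$. Each $u$ annihilates all but finitely many $\psi_k$. By the Lemma only finitely many $\psi_k$ are nonzero, say $\psi_k=0$ for $|k|>m$. If $cx^k$ is a nonzero term of top degree in $Au$, then $\langle u,\psi_k\rangle=k!\,c\ne0$, so $|k|\le m$. Thus every $Au$ has degree at most $m$.

**Comparison.** The table lists what each proof of the Theorem uses for the weak\* topology, beyond definitions and linear algebra.

| Proof | Ingredients |
|---|---|
| 1. [NU] | Fourier transform, Borel's theorem, compactness, approximation of polynomials by exponentials |
| 2. Continuous norms | Fourier transform, Borel's theorem, open mapping theorem, continuity of the transpose |
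| 3. Cut-offs | Fourier transform, seminorm estimates for rescaled cut-offs, continuity of the transpose |
| 4. Category | Baire's theorem in $L^2$, closedness of finite-dimensional subspaces, approximation by $L^2$ functions |
| Section 2 | One absolutely convergent series in $L^2$ |

Proofs 2 and 4 are also brief once their ingredients are quoted. The proof in Section 2 is brief with its one ingredient proved. The gain claimed here concerns the Theorem. For the Corollary taken alone, proof 3 is also short and elementary.

## 4. The companion results

The two other structural theorems of [NU] are independent of the Theorem. We include short proofs for completeness and claim no new ideas for them. The first replaces the Taylor series argument of [NU] by the standard low-frequency cut-off. The second is the Fubini argument of [NU], with the evaluation functional identified directly.

**Density** ([NU, Theorem 2]). *$\mathcal S_{\rm Liz}$ is dense in $C_0(\mathbb R^d)$.*

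*Proof.* Write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. Choose $\eta\in\mathcal S$ with $\hat\eta=1$ near $0$, and put $\eta_t=t^{-d}\eta(\cdot/t)$. For $f\in\mathcal S$, the Fourier transform of $f-f*\eta_t$ vanishes near $0$, so $f-f*\eta_t\in\mathcal S_{\rm Liz}$. Moreover,
$$\|f*\eta_t\|_\infty\le t^{-d}\|f\|_1\|\eta\|_\infty\to0\qquad(t\to\infty).$$
Since $\mathcal S$ is dense in $C_0$, the result follows. ∎

Now let $T$ be a linear homeomorphism of $\mathcal S_{\rm Liz}$, and let $X_T$ be the completion of $\mathcal S_{\rm Liz}$ in the norm $\|T^{-1}\cdot\|_\infty$. By density, $T^{-1}$ extends to an isometry $J$ of $X_T$ onto $C_0$. By the Riesz representation theorem, each element of $X_T'$ is therefore $J^*\mu$ for a unique finite measure $\mu$, and has norm $\|\mu\|$.

**Representation** ([NU, Theorem 3]). *Let $h(x,y)$ be continuous on $\mathbb R^d\times\mathbb R^d$, with $|h(x,y)|\le G(x)\le C(1+|x|)^\alpha$ for some $\alpha\ge0$. Suppose that*
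$$\int h(x,y)\varphi(x)\,dx=(T^{-1}\varphi)(y)\qquad(\varphi\in\mathcal S_{\rm Liz},\ y\in\mathbb R^d).$$
*Then $f_\mu(x)=\int h(x,y)\,d\mu(y)$ is a continuous function representing $J^*\mu$ on $\mathcal S_{\rm Liz}$, and $|f_\mu|\le\|\mu\|G$. Thus the linear map $J^*\mu\mapsto f_\mu$ is bounded for the norm $\sup_x(1+|x|)^{-\alpha}|f(x)|$. If $h(x,\cdot)\in C_0$, then evaluation of $f_\mu$ at $x$ is given by an element of $X_T$.*

*Proof.* The bound is immediate, and dominated convergence gives continuity of $f_\mu$. For $\varphi\in\mathcal S_{\rm Liz}$, Fubini's theorem gives
$$\int f_\mu\varphi=\int T^{-1}\varphi\,d\mu=\langle J^*\mu,\varphi\rangle.$$
If $h(x,\cdot)\in C_0$, then $f_\mu(x)=\langle J^*\mu,\,J^{-1}h(x,\cdot)\rangle$. ∎

## References

[Ha] R. S. Hamilton, *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 65–222.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

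[Mi] B. S. Mityagin, *Approximate dimension and bases in nuclear spaces*, Russian Math. Surveys 16 (1961), no. 4, 59–127.

[Mü] O. Müller, *A metric approach to Fréchet geometry*, arXiv:math/0612379.

[NS] P. P. Narayanaswami and S. A. Saxon, *(LF)-spaces, quasi-Baire spaces and the strongest locally convex topology*, Math. Ann. 274 (1986), 627–641.

[NU] S. Neumayer and M. Unser, *Explicit representations for Banach subspaces of Lizorkin distributions*, arXiv:2203.05312 (2022).
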